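\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asser}[thm]{Assertion}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}

\title[Minimal hypersurfaces with three constant power sums]{Rigidity of minimal hypersurfaces in $\Sp^{n+1}$ with three constant power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern's conjecture predicts that a closed minimal hypersurface of $\Sp^{n+1}$ is isoparametric as soon as $S=\tr A^2$ is constant. We prove that one more scalar condition is enough in every dimension $n\ge5$. There is a number $N_0(n)$ such that a minimal hypersurface is isoparametric if $S$ is constant and $\tr A^N$ is constant for a single even $N\ge N_0(n)$.

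The Tang--Yan theorem needs $n-1$ constant power sums, closedness and nonnegative scalar curvature. Our theorem needs three power sums, is local, and has no sign condition. The proof combines a compact analytic family of local solutions, a Wronskian estimate, and two rigidity arguments near isoparametric hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a minimal hypersurface of the unit sphere $\Sp^{n+1}$, with shape operator $A$ and principal curvatures $\lambda_1,\dots,\lambda_n$. Write
$$
P_k=\tr A^k=\sum_{i=1}^n\lambda_i^k,\qquad S=P_2 .
$$
Then $P_1=0$, and the scalar curvature is $n(n-1)-S$. By Simons' identity \cite{Si}, a constant value of $S$ is either $0$ or at least $n$, and $S=n$ occurs only for Clifford tori \cite{CDK,La}. Peng and Terng \cite{PT} found a gap above $n$. It was recently widened to $S>8n/5$ by Li, Xu, Xu and Zhao \cite{LXXZ}, whose introduction surveys the intermediate results. Every known example with constant $S$ is isoparametric, that is, has constant principal curvatures.

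\medskip\noindent
\textbf{Chern's Conjecture (strong version).} \emph{Every closed minimal hypersurface of $\Sp^{n+1}$ with constant $S$ is isoparametric.}
\medskip

For $n=3$ this was proved by Chang \cite{Ch}, after work of Peng--Terng and de Almeida--Brito \cite{AB}. Qian and Tao \cite{QT} have since removed the closedness assumption. For $n\ge4$ the conjecture is open, and its conclusion has been reached by prescribing further invariants. The main result in arbitrary dimension is the following.

\medskip\noindent
\textbf{Theorem} (Tang--Yan \cite{TY}). \emph{A closed hypersurface of $\Sp^{n+1}$, $n>3$, with nonnegative scalar curvature and constant $P_1,\dots,P_{n-1}$ is isoparametric.}
\medskip

For minimal hypersurfaces of dimension four, the sign condition is known to be unnecessary.

\medskip\noindent
\textbf{Theorem} (He--Xu--Zhao \cite{HXZ}; Ge--Liu--Luo--Yan \cite{GLLY}, Deng--Kou \cite{DK}). \emph{A closed minimal hypersurface of $\Sp^5$ with constant $S$ is isoparametric if $P_3$ or $P_4$ is constant.}
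\medskip

Both theorems prescribe $n-1$ invariants, so the principal curvatures have only one degree of freedom left. Ge, Liu, Luo and Yan \cite{GLLY} ask whether, in arbitrary dimension, one can drop the sign condition, use nonconsecutive power sums, and use fewer of them. We show that for minimal hypersurfaces all three can be done at once.

\begin{thm}\label{main}
For every $n\ge5$ there is a number $N_0(n)$ with the following property. Let $M^n$ be a connected minimal hypersurface immersed in $\Sp^{n+1}$, not necessarily complete. If $S$ is constant and $P_N$ is constant for some even $N\ge N_0(n)$, then $M$ is isoparametric. In particular,
\begin{itemize}
\item[(1)] $S\in\{0,n,2n,3n,5n\}$;
\item[(2)] if $M$ is complete, it covers a closed minimal isoparametric hypersurface.
\end{itemize}
\end{thm}

\begin{rem}
With the results above for $n\le4$, the strong Chern conjecture therefore holds in every dimension under one additional trace condition. We do not prove the conjecture itself. The number $N_0(n)$ is independent of $M$ and $S$, but our proof is by compactness and gives no explicit value for it.
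\end{rem}

Our hypotheses leave $n-3$ degrees of freedom to the principal curvatures, and we do not use the differential forms of \cite{AB,TY,GLLY}. The proof has two main parts.

\begin{itemize}
\item \textbf{A gradient estimate of order $1/N$.} After scaling, all germs of minimal hypersurfaces with constant $S>0$ lie in one compact, finite-dimensional analytic family. We treat $\sum\lambda_i^N=\mathrm{const}$ on this family by Wronskians, as in the classical work of Borel and H.~Cartan on Fermat-type functional equations. This shows that $P_1,\dots,P_n$ have gradients of size $O(1/N)$. So counterexamples with $N\to\infty$ would converge to an isoparametric hypersurface.

\item \textbf{Rigidity near the limit.} If the limit has unequal multiplicities, one principal curvature dominates $P_N$. It is then almost constant, and an approximate reflection along its curvature circles controls the others. If the multiplicities are equal, the limit is homogeneous. We then complexify the deformation, extract a Jacobi field with special properties, and exclude it by a theorem of Ma and Ohnita on Gauss images.
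\end{itemize}

The closest precedent for the analytic family is the compactness of fourth-order jets proved for $n=3$ in \cite{QT}. The recursion behind Lemma \ref{bounds} appears, for hypersurfaces of $H^4$, in \cite[Lemma 4.1]{H4}.

Section \ref{sec2} collects identities and quoted results. Theorem \ref{main} is proved in Section \ref{sec3}. Subsection \ref{s31} contains the gradient estimate, and Subsections \ref{s32} and \ref{s33} treat unequal and equal multiplicities. The proofs of Proposition \ref{family} and Assertion \ref{reflect} are postponed to Subsections \ref{s34} and \ref{s35}.

\section{Preliminaries and Basic Identities}\label{sec2}

Hypersurfaces are always connected. Let $M^n$ lie in the simply connected space form of curvature $c$. Denote by $h_{ij},h_{ijk},h_{ijkl}$ the components of $A,\nabla A,\nabla^2A$ in an orthonormal frame. The Gauss and Codazzi equations are
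$$
R_{ijkl}=c(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+h_{ik}h_{jl}-h_{il}h_{jk},\qquad h_{ijk}=h_{ikj}.
$$
By the Ricci identity, $h_{ijkl}-h_{klij}$ is a polynomial in $A$. For $c=1$, in a principal frame,
\begin{equation}\label{ricci}
h_{ijkk}-h_{kkij}=\delta_{ij}(\lambda_i-\lambda_k)(1+\lambda_i\lambda_k)\qquad(i,j\ne k).
\end{equation}
A minimal hypersurface is real analytic and satisfies Simons' identity
\begin{equation}\label{simons}
\Delta A=(nc-S)A .
\end{equation}
We call $M$ \emph{normalized} if it is minimal, $S\equiv1$ and $0\le c\le1$. A minimal hypersurface of the unit sphere with constant $S>0$ has $|\nabla A|^2=S(S-n)$, so $S\ge n$. After scaling it is normalized, with $c=1/S$.

\begin{lem}\label{bounds}
Normalized hypersurfaces satisfy $|\nabla^kA|\le C(n,k)$ for every $k$. The same bounds hold at the base point of any real formal power series solution of the equations $P_1=0$, $S=1$, with $0\le c\le 1$.
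\end{lem}

\begin{proof}
Commuting derivatives in \eqref{simons} expresses $\Delta\nabla^kA$ as a universal polynomial in $c,A,\dots,\nabla^kA$. We claim that $|\nabla^kA|^2=p_k$, where $p_k$ is a universal invariant polynomial in $c,A,\dots,\nabla^{k-1}A$. This holds with $p_0=1$. If it holds for $k$, then
$$
|\nabla^{k+1}A|^2=\tfrac12\Delta p_k-\langle\nabla^kA,\Delta\nabla^kA\rangle .
$$
In $\Delta p_k$, either the Laplacian falls on one factor, or two factors gain one derivative each. So the right side involves only $c,A,\dots,\nabla^kA$. The claim and the bounds follow by induction. All these identities are valid for formal power series.
\end{proof}

We use the following facts about isoparametric hypersurfaces; see \cite{Mu,CR}. Every isoparametric hypersurface of $\Sp^{n+1}$ lies in a closed embedded one, $M_0$. Let $x$ and $\nu$ be its position vector and unit normal. Let $\kappa_1>\dots>\kappa_g$ be its distinct principal curvatures, with multiplicities $m_i$ and principal distributions $E_i$. Assume $g\ge2$.

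\begin{itemize}
\item[(I1)] We have $g\in\{2,3,4,6\}$, $m_{i+2}=m_i$ with indices modulo $g$, and $\kappa_i=\cot(\theta+(i-1)\pi/g)$ with $0<\theta<\pi/g$. If $M_0$ is minimal, then $\tan^2(g\theta/2)=m_1/m_2$ and $S=(g-1)n$.

\item[(I2)] The leaves of $E_i$ are round spheres of radius $(1+\kappa_i^2)^{-1/2}$, totally geodesic in $M_0$. The hypersurface splits $\Sp^{n+1}$ into two disc bundles, whose fibres are bounded by the leaves of $E_1$ and of $E_g$. Let $R_1,R_g$ be the antipodal maps on these leaves. Then
$$
R_gR_1=\cos(2\pi/g)\,x+\sin(2\pi/g)\,\nu
$$
maps leaves of $E_i$ homothetically onto leaves of $E_{i-2}$. It generates the deck group of the Gauss map $\mathcal G=x\wedge\nu:M_0\to\mathcal G(M_0)$, whose induced metric is $\langle(I+A^2)\,\cdot\,,\cdot\,\rangle$.

\item[(I3)] If $m_1=m_2$ and $n\ge5$, the classification \cite{CR,Chi,DN,Mi} shows that $M_0$ is one of the homogeneous hypersurfaces
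\begin{gather*}
S^{n/2}\times S^{n/2},\quad SU(3)/T^2,\quad Sp(3)/Sp(1)^3,\quad F_4/Spin(8),\\
SO(5)/T^2,\quad SO(4)/\mathbb Z_2^2,\quad G_2/T^2 .
\end{gather*}
Each is an orbit of a compact connected semisimple group.
\end{itemize}

\begin{lem}[Ma--Ohnita \cite{MO1,MO2}]\label{MO}
For the hypersurfaces in \textup{(I3)}, every Laplace eigenfunction on $\mathcal G(M_0)$ with eigenvalue $n$ belongs to
$$
\mathcal K=\{\langle\Omega x,\nu\rangle:\Omega\in\mathfrak{so}(n+2)\}.
$$
\end{lem}

This is part of the strict Hamiltonian stability of these Gauss images, proved in \cite{MO1} for $g=3$ and in \cite[Sections 4--6]{MO2} for $g=4,6$. For $g=2$ it follows from the spectrum of a product of two unit spheres.

We also use globally subanalytic sets and functions; see \cite{BM,DM} for their closure properties, cell decomposition and curve selection. Two further theorems are needed.

\begin{itemize}
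\item[(S1)] \emph{Preparation} \cite{LR}. Let $\psi(z,t)$ be globally subanalytic, with $t\in\R$. Its domain splits into finitely many cells, on each of which $\psi=\alpha(z)|t-\vartheta(z)|^{s}u(z,t)$. Here $s\in\mathbb Q$, and $u$ lies between two positive constants.

\item[(S2)] \emph{Uniformization} (Hironaka; see \cite{BM}). A compact subanalytic set is the image of a compact real analytic manifold under an analytic map. An analytic function on such a manifold, not identically zero on any component, becomes locally a unit times a monomial after pullback by a surjective analytic map from another compact analytic manifold.
\end{itemize}

\begin{lem}\label{remez}
Let $W$ be an analytic manifold, $O\subset\R^d$ a connected open set, and $T_w(y)$ a vector-valued analytic function on $W\times O$. Given $k$, a compact set $W_0\subset W$ and closed balls $D_1,D_2\subset O$, there is $C$ such that
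$$
\|T_w\|_{C^k(D_1)}\le C\sup_{D_2}|T_w|\qquad(w\in W_0).
$$
\end{lem}

\begin{proof}
We may assume that $W_0$ is a closed cube. The set of $(w,s)\in W_0\times(0,1]$ with $\sup_{D_2}|T_w|<s\|T_w\|_{C^k(D_1)}$ is subanalytic. If the lemma fails, curve selection gives an analytic arc $(w(\tau),s(\tau))$ with $s(0)=0$ that lies in this set for $\tau>0$. Write $T_{w(\tau)}=\tau^q\widehat T_\tau$ with $\widehat T_0\not\equiv0$. Dividing by $\tau^q$ and letting $\tau\to0$ shows that $\widehat T_0$ vanishes on $D_2$. This contradicts analyticity.
\end{proof}

\section{Uniform Estimates and Rigidity}\label{sec3}

We prove Theorem \ref{main} by contradiction. We first show that a sequence of counterexamples has an isoparametric limit, and then exclude each possible limit.

\subsection{Reduction to an isoparametric limit}\label{s31}

The following proposition is proved in Subsection \ref{s34}.

\begin{prop}\label{family}
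There are a compact real analytic manifold $Y$, an open ball $D\subset\R^n$ about $0$, and embedded normalized hypersurfaces $M_v$ $(v\in Y)$ parametrized by $D$, such that:
\begin{enumerate}
\item the ambient curvature, the induced metric and the shape operator of $M_v$ are real analytic on $Y\times D$;
\item every germ of a normalized hypersurface with a unit normal is congruent to the germ of some $M_v$ at $0$.
\end{enumerate}
\end{prop}

The analytic continuations of a normalized germ form a connected immersed normalized hypersurface. By Proposition \ref{family}, each of its points is the centre of a compact metric ball of a fixed radius, so it is complete. A power sum that is constant on the germ remains constant by analyticity. Passing to the universal cover, we may therefore restrict attention to complete, simply connected hypersurfaces.

\begin{prop}\label{gradient}
There is $C=C(n)$ such that every normalized hypersurface on which $P_N$ is constant, with $N\ge2$ even, satisfies
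$$
|\nabla P_k|\le C/N\qquad(1\le k\le n).
$$
\end{prop}

\begin{proof}
Otherwise there are $k$, points $v_j\in Y$, unit vectors $\xi_j\in\R^n$ and even numbers $N_j$ such that $P_{N_j}$ is constant on $M_{v_j}$ and
\begin{equation}\label{blow}
N_j\,|\partial_{\xi_j}P_k(0)|\to\infty .
\end{equation}
Restrict to the segment $t\xi_j$, $0\le t\le r$, with $r$ small and fixed. The ordered principal curvatures $\lambda_i(v,\xi,t)$ are globally subanalytic. By cell decomposition, after passing to a subsequence, there is a fixed open interval $I$ on which each $\lambda_i$ is analytic and is either nowhere zero or identically zero. We shall pass to subsequences and shrink $I$ finitely many more times.

Omit the index $j$ and discard those $\lambda_i$ that vanish. Put $\lambda_0=1$ and $\varphi_i=\lambda_i^N>0$. Then
\begin{equation}\label{fermat}
\sum_{i\ge1}\varphi_i-P_N\varphi_0=0 .
\end{equation}
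Call a set $J$ of indices a \emph{circuit} if $(\varphi_a)_{a\in J}$ is a minimal linearly dependent family. We may assume that the circuits do not depend on $j$.

Let $J$ be a circuit, with relation $\sum_{a\in J}c_a\varphi_a=0$, all $c_a\ne0$. The derivatives of $\varphi_a$ are $\varphi_a^{(l)}=q_{al}\varphi_a$, where
$$
q_{a0}=1,\qquad q_{a,l+1}=q_{al}'+N\frac{\lambda_a'}{\lambda_a}q_{al}.
$$
Let $W_a$ be the determinant of $(q_{bl})$, with $b\in J\setminus\{a\}$ and $0\le l\le|J|-2$. It is the Wronskian of linearly independent analytic functions divided by their product, so $W_a\not\equiv0$. Differentiating the relation and using Cramer's rule gives
$$
\frac{c_a\varphi_a}{c_b\varphi_b}=\pm\frac{W_a}{W_b}\qquad(a,b\in J).
$$
The number $N$ enters the right side rationally. Hence the right side is a globally subanalytic function of $t$ and $z=(v,\xi,N)$, with $N$ regarded as a real variable. Apply (S1). We may assume that all the intervals $\{z_j\}\times I$ lie in one cell and that $\vartheta(z_j)$ stays a fixed distance from $I$. Then the oscillation of $\log(\varphi_a/\varphi_b)$ on $I$ is bounded independently of $j$.

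Join two indices when they lie in a common circuit. Every linear relation among the $\varphi_i$ is a combination of circuit relations. So the terms of \eqref{fermat} belonging to any one component of this graph sum to zero. Since all $\varphi_i$ are positive, every component contains $0$. Thus the graph is connected, and each $\log\varphi_i=N\log|\lambda_i|$ has bounded oscillation on $I$.

As $|\lambda_i|\le1$, the oscillation of $P_k$ on $I$ is $O(1/N)$. Fix $t_0\in I$ and apply Lemma \ref{remez} to $P_k(t\xi)-P_k(t_0\xi)$, with parameter $(v,\xi)$. We obtain $\partial_\xi P_k(0)=O(1/N)$, contrary to \eqref{blow}.
\end{proof}

Suppose now that Theorem \ref{main} fails for some $n\ge5$. Then there are even numbers $N_j\to\infty$ and complete, simply connected, non-isoparametric minimal hypersurfaces $M_j$ of $\Sp^{n+1}$ with constant $S=S_j\ge n$ and constant $P_{N_j}$.

Normalize $M_j$ and choose any points $p_j\in M_j$. By Propositions \ref{family} and \ref{gradient}, the germs at $p_j$ subconverge to a normalized isoparametric germ. Isoparametric hypersurfaces of $\R^{n+1}$ are pieces of hyperplanes, spheres or spherical cylinders, and none of these is normalized. So the limit has $c>0$. Hence $S_j$ is bounded, and we return to the unit sphere.

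By (I1), only finitely many lists of principal curvatures occur for minimal isoparametric hypersurfaces of dimension $n$. The points $p_j$ were arbitrary and $M_j$ is connected. So, along a subsequence, the ordered principal curvatures converge \emph{uniformly on $M_j$} to one such list $\kappa_1>\dots>\kappa_g$, with multiplicities $m_i$ and $g\ge2$.

We call the $m_i$ principal curvatures of $M_j$ near $\kappa_i$ the \emph{$i$-th cluster}. Let $E_i$ be the sum of their eigenspaces, $\Pi_i$ the orthogonal projection onto $E_i$, and $t_i=m_i^{-1}\tr(A\Pi_i)$ their mean. These objects are smooth, with uniformly bounded derivatives. Below, $O(\cdot)$ and $o(\cdot)$ are uniform on $M_j$ as $j\to\infty$, and we often omit $j$.

\subsection{Rigidity under $m_1\ne m_2$}\label{s32}

Here $g\in\{2,4\}$, because the multiplicities are equal when $g=3$ or $6$ (see \cite{CR}). By (I1) we can choose the normal so that $\theta<\pi/(2g)$. Then
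\begin{equation}\label{dominant}
\kappa_1>|\kappa_i|\qquad(2\le i\le g).
\end{equation}
The \emph{width} of a cluster is the diameter of the set of all values taken by its members on $M_j$. Let $\delta=\delta_j$ be the largest width. Then $\delta>0$ and $\delta\to0$. We shall show that every width is $o(\delta)$, which is absurd.

The parameters $v$ representing germs of the $M_j$ accumulate only at isoparametric members of the family, with the limiting list of principal curvatures. Near these members, and on a slightly smaller ball, $\Pi_i$ is analytic in $(v,y)$, being a contour integral of the resolvent of $A$. Lemma \ref{remez}, with a bounded constant $a$ as an extra parameter, gives
\begin{equation}\label{upgrade}
\|T\|_{C^k(M_j)}\le C_k\sup_{M_j}|T|\qquad\text{for }T=(A-a)\Pi_i\ \text{ or }\ T=t_i-a .
\end{equation}
Choose a value $a_i$ taken by the $i$-th cluster and put $B_i=(A-a_i)\Pi_i$. Then $B_i=O(\delta)$ in every $C^k$ norm.

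\begin{lem}\label{cluster}
Let $F=t_i$, or let $i=1$ and $F=\big(m_1^{-1}\tr(A^N\Pi_1)\big)^{1/N}$. If $\|F-F_0\|_{C^2}=o(\delta)$ for some constant $F_0=F_0(j)$, then the $i$-th cluster has width $o(\delta)$.
\end{lem}

\begin{proof}
Put $m=m_i$, and let $\mu_1\le\dots\le\mu_m$ be the members of the cluster. In both cases $F$ is a smooth convex function of the matrix $A|_{E_i}$, and $t_i\le F\le\mu_m$. The weights $w_\alpha=\partial F/\partial\mu_\alpha$ equal $1/m$ in the first case and $m^{-1}(\mu_\alpha/F)^{N-1}$ in the second. So $0\le w_\alpha\le1$ and $w_m\ge1/m$.

For fixed $j$, take a sequence of points minimizing $\mu_1$ and pass to a limit germ by Proposition \ref{family}. All our estimates persist on this germ. We may thus compute at a point $p$ where $\mu_1$ attains the value $\inf_{M_j}\mu_1$.

Let $e_1,\dots,e_m$ be an eigenbasis of $E_i(p)$. Transport it by the connection $\Pi_i\nabla$ along the geodesic with initial velocity $e_\gamma$, $\gamma\le m$. If $e_s$ is a principal vector outside the cluster, then at $p$
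$$
h_{\alpha s\gamma}=h_{\alpha\gamma s}=\langle(\nabla_{e_s}B_i)e_\alpha,e_\gamma\rangle=O(\delta),\qquad
\langle e_\alpha',e_s\rangle=\frac{h_{\alpha s\gamma}}{\mu_\alpha-\lambda_s}=O(\delta).
$$
Also $\Pi_ie_\alpha'=0$ and $\Pi_ie_\alpha''=-\Pi_i'e_\alpha'=O(\delta)$. Differentiating $\langle(A-a_i)e_\alpha,e_\beta\rangle$ twice therefore gives
$$
\langle Ae_\alpha,e_\beta\rangle''=h_{\alpha\beta\gamma\gamma}+O(\delta^2)\qquad\text{at }p.
$$
The function $\langle Ae_1,e_1\rangle$ has a minimum at $p$, so $h_{11\alpha\alpha}\ge-O(\delta^2)$. Convexity gives
$$
\sum_\alpha w_\alpha h_{\alpha\alpha11}\le\nabla^2F(e_1,e_1)+O(\delta^2)=o(\delta).
$$
By \eqref{ricci},
$$
\sum_\alpha w_\alpha(\mu_\alpha-\mu_1)(1+\mu_\alpha\mu_1)\le o(\delta).
$$
Here $1+\mu_\alpha\mu_1\to1+\kappa_i^2$, so all terms are nonnegative and $\mu_m(p)-\mu_1(p)=o(\delta)$. Hence $\inf\mu_1\ge F_0-o(\delta)$. On the other hand, the mean of the $\mu_\alpha$ is at most $F_0+o(\delta)$ everywhere. So every $\mu_\alpha$ equals $F_0+o(\delta)$ everywhere.
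\end{proof}

We first apply the lemma to the dominant cluster. Put
$$
G=\sum_{i\ge2}\tr(A^N\Pi_i),\qquad G_0=\sum_{i\ge2}m_ia_i^N .
$$
By \eqref{dominant} we can fix $\rho,\rho'$ with $\max_{i\ge2}|\kappa_i|<\rho<\rho'<\kappa_1$. Expand $(a_i\Pi_i+B_i)^N$ by the binomial theorem, using a submultiplicative $C^2$ norm. For large $j$ this gives
$$
\|G-G_0\|_{C^2}\le C\sum_{i\ge2}\big((|a_i|+C\delta)^N-|a_i|^N\big)\le C'N\rho^{N}\delta .
$$
Moreover $P_N-G\ge(\rho')^N$, and $P_N$ is constant. So $F=(m_1^{-1}(P_N-G))^{1/N}$ differs from a constant by $O((\rho/\rho')^N\delta)=o(\delta)$ in $C^2$. By Lemma \ref{cluster}, the first cluster has width $o(\delta)$. By \eqref{upgrade},
$$
\varepsilon:=\|B_1\|_{C^3}=o(\delta).
$$

On a tube, the focal shape operators at antipodal points of a curvature sphere differ by a sign. The next statement comes from an approximate version of this classical fact. It is proved in Subsection \ref{s35}.

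\begin{asser}\label{reflect}
Let $b=(a_1^2-1)/(2a_1)$. The sum of $(\lambda-b)^{-1}$ over the principal curvatures $\lambda$ outside the first cluster differs from a constant by $O(\varepsilon)$.
\end{asser}

Note that $b\to\cot2\theta>\kappa_2$, since $\theta<\pi/g$. Expand each cluster about its mean. Minimality, the constancy of $S$ and Assertion \ref{reflect} give
\begin{equation}\label{three}
\sum_{i=2}^gm_i\phi(t_i)=\mathrm{const}+o(\delta)\qquad\text{for }\ \phi(t)=t,\quad t^2,\quad \frac1{t-b}.
\end{equation}
If $g=2$, the first relation shows that $t_2$ has oscillation $o(\delta)$. If $g=4$, consider the Jacobian of the left sides in $(t_2,t_3,t_4)$. Up to nonzero factors, it tends to the matrix with columns
$$
\big(1,\ \kappa_i,\ (\kappa_i-\cot2\theta)^{-2}\big),\qquad i=2,3,4 .
$$
This matrix is invertible, because $(t-\cot2\theta)^{-2}$ is strictly convex for $t<\cot2\theta$. By the inverse function theorem, $t_2,t_3,t_4$ have oscillation $o(\delta)$ on $M_j$.

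In either case, \eqref{upgrade} and Lemma \ref{cluster} show that the remaining clusters also have width $o(\delta)$. This contradiction excludes $m_1\ne m_2$. \hfill$\Box$

\subsection{Rigidity under $m_1=m_2$}\label{s33}

Now all multiplicities equal $m=n/g$, and $\kappa_g=-\kappa_1$. By Lemma \ref{bounds}, the pointed immersions $M_j$ subconverge smoothly to a covering $X$ of a hypersurface $M_0$ listed in (I3). Since $\pi_1(M_0)$ is finite, $X$ is compact. For large $j$, therefore, $M_j$ is a normal graph
$$
(\cos u_j)\,x+(\sin u_j)\,\nu
$$
over $X$, with $u_j\to0$ smoothly. In particular $X$ is simply connected. A compact connected group $K$ acts transitively on $X$, covering a linear action on $M_0$.

The linearization of the shape operator of a graph at $u=0$ is $\nabla^2u+u(I+A^2)$. Let $\beta_i(u)$ be its diagonal block on the principal distribution $E_i$ of $X$. Then
\begin{equation}\label{block}
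\tr\beta_i(u)=\Delta_iu+m(1+\kappa_i^2)u,
\end{equation}
where $\Delta_i$ is the Laplacian along the leaves of $E_i$. Let $\mathcal J=\ker(\Delta+gn)$ be the space of Jacobi fields on $X$, and let $V$ be the $L^2$-orthogonal complement of $\mathcal K$ in $\mathcal J$. It is a finite-dimensional representation of $K$. It has no nonzero invariant vector, because nonzero constants are not Jacobi fields. By the implicit function theorem, we may rotate $M_j$ slightly so that $u_j\perp\mathcal K$.

The shape operator of the graph of $u$ extends holomorphically to small $u\in C^{2,\alpha}(X,\C)$. We apply the Lyapunov--Schmidt reduction. For $z$ in a small ball $\mathcal B\subset V_\C$, there is a unique small $w(z)\perp\mathcal J$ such that the mean curvature of the graph of $z+w(z)$ lies in $\mathcal J_\C$. The map $w$ is holomorphic and $K$-equivariant, and $w(z)=O(|z|^2)$. Let $A(z)$ be the shape operator of this graph. By uniqueness, $u_j=z_j+w(z_j)$ with $z_j\in V$ and $z_j\to0$. Since $M_j$ is not isoparametric, $z_j\ne0$.

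\begin{lem}\label{ends}
There is a nonzero $z\in V_\C$ such that $\tr\beta_1(z)$ and $\tr\beta_g(z)$ are constant on $X$.
\end{lem}

\begin{proof}
After passing to a subsequence, there are three cases.

\medskip\noindent
\textbf{Case 1: $N_j|z_j|\to\infty$.} Let $z=\lim z_j/|z_j|$. Near the limiting list, each cluster mean $t_i$ is an analytic function of $P_1,\dots,P_n$. By Proposition \ref{gradient}, its oscillation on $M_j$ is $O(1/N_j)=o(|z_j|)$. Since
$$
mt_i=m\kappa_i+\tr\beta_i(z_j)+O(|z_j|^2),
$$
every $\tr\beta_i(z)$ is constant.

\medskip\noindent
\textbf{Case 2: $N_jz_j\to z\ne0$.} The eigenvalues of $A(z_j)$ near $\kappa_i$ are $\kappa_i+(\mu+o(1))/N_j$, where $\mu$ runs over the eigenvalues of $\beta_i(z)$. Divide the constant $\tr A(z_j)^{N_j}$ by $\kappa_1^{N_j}$ and let $j\to\infty$. Since $N_j$ is even, we obtain
\begin{equation}\label{expo}
\sum_{a=1}^{2m}e^{\zeta_a}=\mathrm{const}\qquad\text{on }X,
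\end{equation}
where the $\zeta_a$ are the eigenvalues of $\beta_1(z)/\kappa_1$ and of $-\beta_g(z)/\kappa_1$. They are real, so
\begin{equation}\label{positive}
\operatorname{Re}e^{\zeta_a}>0 .
\end{equation}

Restrict to an orbit of a circle subgroup of $K$, with parameter $s\in\R/2\pi\mathbb Z$. As $V$ is finite-dimensional, the characteristic polynomials of the $\beta_i(z)$ have trigonometric polynomials as coefficients. So, on a small interval, the $\zeta_a$ are analytic branches of algebraic functions of $e^{\sqrt{-1}s}$.

Exponentials of algebraic functions with pairwise nonconstant differences are linearly independent. Indeed, differentiating a shortest relation with algebraic coefficients would make $e^{\zeta}$ algebraic for one of the differences $\zeta$, and this is impossible at a pole of $\zeta$.

Group the $\zeta_a$ into classes modulo additive constants. By \eqref{expo}, the sum of $e^{\zeta_a}$ over a class of nonconstant functions would vanish, contrary to \eqref{positive}. So all $\zeta_a$ are constant. By analyticity, $\tr\beta_1(z)$ and $\tr\beta_g(z)$ are constant on the whole orbit. The generators of circle subgroups span the Lie algebra of $K$, so both traces are constant on $X$.

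\medskip\noindent
\textbf{Case 3: $N_j|z_j|\to0$.} Consider
$$
Z_j=\{z\in\mathcal B:\ \tr A(z)^{N_j}\equiv\tr A(z_j)^{N_j}\text{ on }X\}.
$$
This is a complex analytic subset of $\mathcal B$. Because $\tr A(z_j)^{N_j}$ is constant, $Z_j$ contains the orbit $Kz_j$, which is connected and is not a point. Compact analytic subsets of a ball are finite. So the connected component of $Z_j$ through $z_j$ is noncompact, and $|z|$ takes on it every value from $|z_j|$ up to the radius of $\mathcal B$, that radius excluded.

Fix a small $\eta>0$. For large $j$ choose $z_j'\in Z_j$ with $|z_j'|=\eta/N_j$, and let $z=\lim N_jz_j'\in V_\C$ along a subsequence. The eigenvalue expansion in Case 2 also holds for complex perturbations, so \eqref{expo} holds for this $z$. If $\eta$ is small enough, then $|\zeta_a|\le1$ on $X$, which gives \eqref{positive}. The rest of Case 2 applies unchanged.
\end{proof}

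Take $z$ as in Lemma \ref{ends}. The functional $z\mapsto\int_X\tr\beta_i(z)$ on $V_\C$ is $K$-invariant, hence zero. So the two constants vanish, and \eqref{block} gives
\begin{equation}\label{leaf}
\Delta_iz=-m(1+\kappa_i^2)z
\end{equation}
for $i=1$ and $i=g$. Thus $z$ is a first spherical harmonic, or the lift of one, on each leaf of $E_1$ and $E_g$.

By (I2) and van Kampen's theorem, $\pi_1(M_0)$ is normally generated by loops in the leaves of $E_1$ and $E_g$. If $m\ge2$, then $X=M_0$. If $m=1$, equation \eqref{leaf} shows that $z$ returns to its initial value along every lift of these circles. In both cases $z$ descends to $M_0$.

On $M_0$ the function $z$ is odd under $R_1$ and $R_g$, so it is invariant under $R_gR_1$. By (I2), it descends to $\mathcal G(M_0)$, and \eqref{leaf} holds for every $i$. All the $E_i$ are totally geodesic, so $\operatorname{div}\Pi_i=0$. The Laplacian of $z$ on $\mathcal G(M_0)$ is therefore
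$$
\operatorname{div}\big((I+A^2)^{-1}\nabla z\big)=\sum_{i=1}^g\frac{\Delta_iz}{1+\kappa_i^2}=-nz .
$$
By Lemma \ref{MO}, the real and imaginary parts of $z$ lie in $\mathcal K$. This contradicts $0\ne z\in V_\C$.

Both cases have now been excluded. Statements (1) and (2) of Theorem \ref{main} follow from the facts recalled in Section \ref{sec2}, so the theorem is proved. \hfill$\Box$

\begin{rem}
The assumption $n\ge5$ was used only through \textup{(I3)}. The isoparametric hypersurface of $\Sp^5$ with $g=4$ has equal multiplicities but infinite fundamental group.
\end{rem}

\subsection{Proof of Proposition \ref{family}}\label{s34}

Give $\R^{n+1}$ the metric $(1+c|x|^2/4)^{-2}|dx|^2$ of curvature $c$. Every normalized germ is congruent to the graph, with upward normal, of an analytic function $f(y)$ with $f(0)=0$ and $df(0)=0$. We call $(c,f)$ a \emph{centred solution}.

After positive factors are cleared, $P_1=0$ and $S=1$ become polynomial equations in $c,y,f,\partial f,\partial^2f$. Let $\mathcal R$ be the ring of real differential polynomials in $c,y_1,\dots,y_n,f$, with derivations $\partial_1,\dots,\partial_n$. Let $\mathfrak a_0$ be the radical differential ideal generated by these two equations and by $\partial_ic$ and $\partial_iy_l-\delta_{il}$. By Taylor's formula, an $\R$-algebra homomorphism $\mathcal R/\mathfrak a_0\to\R$ is the same as a formal solution at some point $y$. Call it \emph{admissible} if $0\le c\le1$ and $|y|,|f|,|df|\le1$ at that point.

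The components of $\nabla^kh$ are a positive multiple of those of $\partial^{k+2}f$, plus terms of lower order. The multiple depends only on $c,y,f,df$. So Lemma \ref{bounds} and induction give constants $C_\alpha$ such that
\begin{equation}\label{jets}
|\partial^\alpha f|\le C_\alpha\qquad\text{for all admissible formal solutions.}
\end{equation}

Call a radical differential ideal $\mathfrak a\supset\mathfrak a_0$ \emph{good} if some family with property (1) contains all centred solutions annihilated by $\mathfrak a$. Finitely many families can be combined into one by shrinking $D$. We must show that $\mathfrak a_0$ is good.

By the Ritt--Raudenbush theorem \cite{Ko}, radical differential ideals of $\mathcal R$ satisfy the ascending chain condition, and each is a finite intersection of prime differential ideals. If $\mathfrak a_0$ is not good, choose $\mathfrak p$ maximal among the ideals that are not good. Analytic germs form an integral domain, so a solution annihilated by $\mathfrak p$ is annihilated by one of its prime components. By maximality, $\mathfrak p$ is prime. We show that it is good after all.

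\medskip\noindent
\textbf{Step 1: finite generation.} Take a characteristic set of $\mathfrak p$ for an orderly ranking \cite{Ko}. Let $\sigma\notin\mathfrak p$ be the product of its initials and separants, and let $k\ge2$ bound the orders of its elements. By maximality, the centred solutions annihilated by both $\mathfrak p$ and $\sigma$ lie in one family. Since $\mathfrak p$ is not good, some centred solution of $\mathfrak p$ has $\sigma\not\equiv0$. Evaluating it at a suitable point near $0$ gives an admissible homomorphism
$$
\mathcal A:=(\mathcal R/\mathfrak p)[\sigma^{-1}]\longrightarrow\R .
$$

Let $\xi=(\xi_1,\dots,\xi_d)$ list the derivatives of $c,y,f$ of order at most $k$. Let $\mathcal A_k\subset\mathcal A$ be generated by $\xi$ and $\sigma^{-1}$. A derivative is called parametric if it is neither a leader of the characteristic set nor a derivative of one. We recall three standard properties:
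\begin{itemize}
\item each proper derivative of a leader equals, in $\mathcal A$, a polynomial in $\sigma^{-1}$ and derivatives of lower rank;
\item each leader is algebraic over the derivatives of lower rank;
\item the parametric derivatives are algebraically independent modulo $\mathfrak p$.
\end{itemize}
It follows that $\mathcal A$ is a polynomial ring over $\mathcal A_k$ in the parametric derivatives of order greater than $k$. Any such derivative is some $\partial^\alpha f$. If one existed, we could give it an arbitrarily large value without changing our homomorphism on $\mathcal A_k$, contrary to \eqref{jets}. Hence $\mathcal A=\mathcal A_k$.

Consequently there are polynomials $Q_\alpha$ and integers $s_\alpha\ge0$ with
$$
\partial^\alpha f=Q_\alpha(\xi)/\sigma(\xi)^{s_\alpha}\qquad\text{in }\mathcal A .
$$
Moreover each $\partial_i$ acts on the generators $(\xi,\sigma^{-1})$ as a polynomial vector field $X_i$ on $\C^{d+1}$.

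\medskip\noindent
\textbf{Step 2: extension across $\sigma=0$.} Let $\Sigma\subset\R^d$ be the set of values of $\xi$ under admissible homomorphisms $\mathcal A\to\R$. It is semialgebraic, closed in $\{\sigma\ne0\}$, and bounded by \eqref{jets}. Apply (S2) to $\overline\Sigma$, discarding components on which $\sigma$ vanishes identically. We get a compact analytic manifold $Y'$ and an analytic surjection $\pi:Y'\to\overline\Sigma$ such that $\sigma\circ\pi$ is locally a unit times a monomial. Put
$$
f_\alpha=(Q_\alpha/\sigma^{s_\alpha})\circ\pi .
$$

Fix a point of $Y'$. Choose a closed complex coordinate polydisc about it, near which $\pi$ is holomorphic and $\sigma\circ\pi$ is a nowhere zero function times a monomial. By \eqref{jets}, $f_\alpha$ is bounded at the real points where $\sigma\circ\pi\ne0$. So the power series $Q_\alpha\circ\pi$ is divisible by the monomial in the denominator. Thus every $f_\alpha$ is holomorphic on this same polydisc.

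On the distinguished boundary of the polydisc, $\sigma\circ\pi$ has no zero. There $(\pi,1/\sigma\circ\pi)$ takes values in a compact subset of $\C^{d+1}$, and $f_\alpha$ is the value of $X^\alpha f$. Cauchy's estimates give
$$
|f_\alpha|\le C^{|\alpha|+1}|\alpha|!
$$
there. By the maximum principle, the same bound holds on the whole polydisc. Since $Y'$ is compact, the series
$$
f_v(y)=\sum_\alpha f_\alpha(v)\,\frac{(y-y(v))^\alpha}{\alpha!}
$$
converges for $y-y(v)$ in a fixed ball and is jointly analytic. Here $y(v)$ is the $y$-component of $\pi(v)$. The graph of $f_v$ is normalized when $\sigma(\pi(v))\ne0$, and hence for all $v$ by continuity.

\medskip\noindent
\textbf{Step 3: all remaining solutions occur.} Let $(c,f)$ be a centred solution of $\mathfrak p$ with $\sigma\not\equiv0$. Choose points $y^{(l)}\to0$ at which $\sigma\ne0$, and choose $v_l\in Y'$ over the corresponding points of $\Sigma$. Then $f_\alpha(v_l)=\partial^\alpha f(y^{(l)})$ for all $\alpha$. A limit point $v$ of the $v_l$ has ambient curvature $c$, $y(v)=0$ and $f_v=f$. Together with the family from Step 1, this shows that $\mathfrak p$ is good, a contradiction. \hfill$\Box$

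\subsection{Proof of Assertion \ref{reflect}}\label{s35}

Write $a=a_1$ and
$$
L=(a-A)(I-\Pi_1)=a-A+B_1 .
$$
The kernel of $L$ is $E_1$. Let $U$ be the inverse of $L$ on $E_1^\perp$; it is bounded together with its derivatives.

Let $e,Z$ be local sections of $E_1$, and let $\xi,\eta$ be any vectors. Differentiating $Le=0$ once and twice gives $(\nabla_\xi L)e=-L\nabla_\xi e$ and
\begin{equation}\label{second}
\langle(\nabla^2_{\xi,\eta}L)e,e\rangle=2\langle U(\nabla_\xi L)e,(\nabla_\eta L)e\rangle .
\end{equation}
In particular $\langle(\nabla_\xi L)e,Z\rangle=0$. The Codazzi equation then yields
$$
\langle L\nabla_eZ,\xi\rangle=\langle(\nabla_\xi B_1)e,Z\rangle-\langle(\nabla_eB_1)Z,\xi\rangle .
$$
So the tensor $(e,Z)\mapsto(I-\Pi_1)\nabla_eZ$ is $O(\varepsilon)$ in $C^1$.

Fix $p\in M_j$. Let $\gamma$ be a unit speed curve from $p$ with $\gamma'\in E_1$ and $\Pi_1\nabla_{\gamma'}\gamma'=0$. It exists for all time, by completeness. By the last estimate, $\nabla_{\gamma'}\gamma'$ and the first two covariant derivatives of $\Pi_1$ along $\gamma$ are $O(\varepsilon)$. Transport an orthonormal frame of $E_1^\perp$ along $\gamma$ by the connection $(I-\Pi_1)\nabla$, and regard $L$ and $U$ as matrices in this frame. With $e=\gamma'$, we have on $E_1^\perp$
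$$
L'=\nabla_eL+O(\varepsilon),\qquad L''=\nabla^2_{e,e}L+O(\varepsilon).
$$
The Codazzi equation also gives $(\nabla_\xi L)e=L'\xi+O(\varepsilon)$ for unit $\xi\in E_1^\perp$.

The vector $e$ is an eigenvector of $A-B_1$ with eigenvalue $a$, so \eqref{ricci} holds with $e_k=e$ and $\lambda_k=a$ up to an error $O(\varepsilon)$. Combining it with \eqref{second}, we get
$$
L''=2L'UL'+L(1+a^2-aL)+O(\varepsilon).
$$
Since $U''=-UL''U+2UL'UL'U$, this becomes the linear equation
$$
U''+(1+a^2)U=aI+O(\varepsilon).
$$
At the point $p'=\gamma(\pi/\sqrt{1+a^2})$, half a period later,
$$
U(p')=\frac{2a}{1+a^2}I-U(p)+O(\varepsilon).
$$

The eigenvalues of $U(p)$ are $(a-\lambda)^{-1}$, where $\lambda$ runs over the principal curvatures at $p$ outside the first cluster. These $\lambda$ stay away from $b=(a^2-1)/(2a)$. Solving the last equation for the eigenvalues of $A(p')$ on $E_1^\perp$ shows that they are
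$$
b+\frac{(a-b)^2}{\lambda-b}+O(\varepsilon).
$$
Minimality at $p'$ now reads
$$
m_1a+(n-m_1)b+(a-b)^2\sum_\lambda\frac1{\lambda-b}=O(\varepsilon).
$$
Since $a-b=(1+a^2)/(2a)\ge1$ and $p$ is arbitrary, the assertion follows. \hfill$\Box$

\end{document}
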